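# Identification of the frequency changes of a multiscale Gaussian field: exact information and sharp minimax risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral density of a multiscale Gaussian field jumps across a surface of the frequency space. In dimension $d\ge2$, we determine how precisely this surface can be located from one realization observed in a window of size $L$. Despite the discontinuity, the exact likelihood is locally asymptotically normal, with rate $L^{(d+1)/2}$. The Fisher information has a closed form involving the logarithmic jump and the squared chord lengths of the window. For a surface of Sobolev smoothness $s>1$, the minimax error is of order $L^{-s(d+1)/(2s+d-1)}$, and we find the exact constant. These bounds are attained by periodograms with complex tapers. The density on either side of the surface may be unknown, provided that its Hölder exponent exceeds a threshold which we show to be sharp.

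*Keywords:* Detection of change; Fractional Brownian field; Local asymptotic normality; Pinsker constant; Semi-parametric estimation; Tapered periodogram.

## 1 Introduction

A single power law seldom describes a measured spectrum at all frequencies. Collins and De Luca (1993) found two regimes in postural sway, and Benassi and Deguy (1999) let the Hurst index depend on the frequency in order to model images. Bardet and Bertrand (2007) gave a statistical treatment of these multiscale fractional Brownian motions on the line. Their wavelet estimator locates the frequency changes at the rate $T^{1/4}$, where $T$ is the duration of the record. They set the likelihood aside because the spectral density is discontinuous, and they argued for methods that use one frequency band and tolerate misspecification elsewhere.

How much information do the data contain about a frequency change, and can a method of this kind extract all of it? For time series, Taniguchi (2008) showed that the problem is non-regular, with non-Gaussian limits. For images and other fields, a frequency change is a surface, which need not be a sphere when the field is anisotropic. We know of no result for this case, even on the rate. The likelihood theory of fields (Guyon, 1982; Dahlhaus and Künsch, 1987) and of fractional processes (Cohen *et al.*, 2013; Chong and Mies, 2025) does not allow the parameter to move a discontinuity.

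The two usual approximations disagree here. The first treats the periodogram as independent pixels on the Fourier grid, where an edge cannot in general be located better than the pixel size $1/L$. The second treats it as an image in Gaussian white noise, as Golubev, Nussbaum and Zhou (2010) justified for smooth spectra of time series. It predicts an error $L^{-d}$ for a radius and an $L^1$ error $L^{-sd/(s+d-1)}$ for an edge of Hölder smoothness $s$ (see Korostelev and Tsybakov, 1993, for these rates).

Neither approximation gives the true rate. The window blurs the spectrum over a distance $1/L$. The surface meets about $L^{d-1}$ resolution cells, each of which locates it to within $1/L$, and averaging suggests an error $L^{-(d+1)/2}$. We prove that this is the answer, and we obtain the exact constants:

- The likelihood is locally asymptotically normal, with an explicit information for a window of arbitrary shape (Theorem 3.1).
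- For an unknown surface, we find the exact asymptotic minimax risk and the regularity of the spectrum needed to attain it (Theorem 4.1).
- An isotropic change frequency can be estimated efficiently, uniformly over spectra that are Hölder on each side, if and only if the Hölder exponent exceeds $(d-1)/2$ (Theorem 4.2).

Several ingredients are classical. That blurring can make a change point regular is known from inverse problems (Neumann, 1997). We use Carleman's method for singular integral equations (Muskhelishvili, 1953) and the restriction inequality of Agmon and Hörmander (1976). We also use Pinsker's (1980) filter, with a van Trees lower bound as in Belitser and Levit (1995). Our covariance matrices are lattice versions of the operators in Widom's (1982) conjecture, proved by Sobolev (2013). That expansion has a remainder $o(L^{d-1}\log L)$, too large for log-likelihood ratios of order one, and we do not use it.

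Section 2 describes the problem, Section 3 studies the likelihood, and Section 4 treats estimation. Proofs are collected in the appendix.

## 2 The statistical problem

Throughout, $d\ge2$, $m=d-1$, and $S$ is the unit sphere of $\mathbb R^d$ with surface measure $d\theta$. Fourier transforms use the kernel $e^{-2\pi ix\cdot\xi}$, and $\mathbb T^d=[-\frac12,\frac12)^d$.

Let $X$ be a real centered Gaussian field on $\mathbb Z^d$ with stationary increments and even spectral density $f$. For finitely supported $u,u'$ with zero sum, the variables $X(u)=\sum_xu(x)X(x)$ satisfy
$$E\,X(u)\overline{X(u')}=\langle u,u'\rangle_f:=\int_{\mathbb T^d}\widehat u\,\overline{\widehat{u'}}\,f .$$
Let $\Lambda$ be a nonempty bounded open set whose boundary has measure zero. We observe the increments of $X$ on $\Lambda_L=L\Lambda\cap\mathbb Z^d$, and $L\to\infty$. Fix a band $B=\{\omega_{\min}\le|\xi|\le\omega_{\max}\}$, with $0<\omega_{\min}<\omega_{\max}<\frac12$.

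**Assumption (A).** *We have $\inf f>0$ and $\int|\xi|^2f<\infty$. On $B$,*
$$f(t\theta)=f_-(t\theta)\ \text{ if }t<\omega(\theta),\qquad f(t\theta)=f_+(t\theta)\ \text{ if }t\ge\omega(\theta).$$
*The function $\omega:S\to(\omega_{\min},\omega_{\max})$ is even and $C^1$. The functions $f_\pm$ are even, continuous and positive on $B$, and differ at every point of the change surface $\Sigma=\{\omega(\theta)\theta:\theta\in S\}$.*

No smoothness is required outside $B$. The basic example is the multiscale fractional Brownian field, whose density on $\mathbb R^d$ is $\sigma_j^2|\xi|^{-2H_j-d}$ for $\omega_j\le|\xi|<\omega_{j+1}$, with $H_j\in(0,1)$. Suppose its change frequencies are below $\frac12$. Then its restriction to $\mathbb Z^d$ satisfies (A), with $C^\infty$ functions $f_\pm$, around each change frequency where the density jumps.

Write $\xi_\theta=\omega(\theta)\theta$, and let $n=n(\theta)$ be the outer unit normal to $\Sigma$ there. Put
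$$a=f_-(\xi_\theta),\qquad b=f_+(\xi_\theta),\qquad\beta=\log(a/b).$$
We denote by $f^r$ the density obtained when $\omega$ is replaced by another function $r$.

## 3 The likelihood of a multiscale field

### 3.1 The Fisher information

For $\varphi\in L^2(\Lambda)$, define
$$\mathcal X_n(\varphi)=\int_{n^\perp}\Big|\int_{\mathbb R}\varphi(y+tn)\,dt\Big|^2dy=\int_{n^\perp}|\widehat\varphi|^2\ \le\ \operatorname{diam}(\Lambda)\,\|\varphi\|_2^2 .$$
Thus $\mathcal X_n(\mathbf 1_\Lambda)$ integrates the squared lengths of the sections of $\Lambda$ by lines parallel to $n$. The information density is
$$J(\theta)=\tfrac12\,\omega(\theta)^{m}\,(n\cdot\theta)\,\beta^2\,\mathcal X_n(\mathbf 1_\Lambda). \tag{1}$$

**Theorem 3.1.** *Assume (A).*

*(i) Let $v$ be even and continuous, and let $P_{L,v}$ be the law of the data when the surface is $\omega+L^{-(d+1)/2}v$. Under $P_{L,0}$,*
$$\log\frac{dP_{L,v}}{dP_{L,0}}=\Delta_L(v)-\frac12\int_Sv^2J+o_P(1),\qquad\Delta_L(v)\xrightarrow{\ \mathcal D\ }\mathcal N\Big(0,\int_Sv^2J\Big),$$
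*where $\Delta_L$ is linear in $v$.*

*(ii) Let $\delta_L=o(1/L)$. Uniformly over even $r$ with $\|r-\omega\|_\infty\le\delta_L$ and over even bounded $v$, the Fisher information at $r$ in the direction $v$ is at most $(1+o(1))L^{d+1}\int_Sv^2J$.*

In terms of the normal displacement $v_n=(n\cdot\theta)v$, the information is asymptotic to
$$\frac{L^{d+1}}2\int_\Sigma v_n^2\,\Big(\log\frac{f_-}{f_+}\Big)^2\,\mathcal X_n(\mathbf 1_\Lambda)\,d\Sigma .$$
This replaces Whittle's formula $\frac12L^d|\Lambda|\int(\partial\log f)^2$ when the parameter moves a jump.

**Remark 3.1.** Unlike Whittle's formula, (1) depends on the shape of the window. If $\omega$ and $\beta$ are constant, polar coordinates give
$$\int_SJ=\omega^m\beta^2\iint_{\Lambda\times\Lambda}|x-y|^{-m}\,dx\,dy .$$
By the Riesz rearrangement inequality, a ball is the best window of given volume. For the unit disc the value is $16\pi\omega\beta^2/3$.

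### 3.2 The choice of the taper

Fix a site $x_L\in\Lambda_L$. The periodogram with taper $\varphi\in C_c^\infty(\Lambda)$ is
$$I_\varphi(\xi)=L^{-d}\Big|\sum_x\varphi(x/L)\,e^{2\pi ix\cdot\xi}\big(X(x)-X(x_L)\big)\Big|^2 .$$
Let $B'$ be a closed annulus interior to $B$ and containing $\Sigma$ in its interior. The standard use of the periodogram misses the rate of Theorem 3.1.

**Proposition 3.1.** *Assume (A), with $\omega$ constant and $f_\pm$ known. Let $\varphi$ be real, with $\|\varphi\|_2=1$. There is $c>0$ such that, with probability tending to one, no radius $r$ minimizing the Whittle contrast $\int_{B'}(\log f^r+I_\varphi/f^r)$ lies within $c/L$ of $\omega$.*

The efficient taper is complex and has constant modulus. Let $H_n$ be the Hilbert transform in the direction $n$, with multiplier $-i\operatorname{sgn}(z\cdot n)$, and put
$$w=w_{n,a,b}=(ab)^{-1/2}\,\mathbf 1_\Lambda\exp\Big(\frac{i\beta}2H_n\mathbf 1_\Lambda\Big). \tag{2}$$
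For convex $\Lambda$, this is $(ab)^{-1/2}(t/(l-t))^{i\beta/2\pi}$ at position $t$ along a chord of length $l$. The map $(n,a,b)\mapsto w$ is continuous into $L^2$, and $w_{-n,a,b}=\overline w$.

Let $G$ be the Fourier multiplier equal to $a$ on $\{z\cdot n<0\}$ and to $b$ on $\{z\cdot n>0\}$. It describes the covariance of $X$ at frequencies within $O(1/L)$ of $\xi_\theta$.

**Lemma 3.1.** *We have $Gw=1$ on $\Lambda$, and $(a-b)^2\mathcal X_n(w)=\beta^2\mathcal X_n(\mathbf 1_\Lambda)$.*

## 4 Identification of the change surface

Let $(Y_k)$ be a real orthonormal basis of the even spherical harmonics, with degrees $l_k$. Set $\|v\|_s^2=\sum_kl_k^{2s}\langle v,Y_k\rangle^2$. Fix $s>1$, $\alpha>0$ and $0<\gamma<\min(1,s-1)$.

**Assumption (B).** *The density belongs to the class $\mathcal F(Q)$ of densities which satisfy (A) and the following conditions:*

- *$\int|\xi|^2f$, $\|f_\pm\|_{C^\alpha(B)}$, $\|\omega\|_{C^{1+\gamma}}$ and $\|\omega\|_s$ are at most $Q$;*
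- *$f$, $f_\pm$, $|a-b|$, $\omega-\omega_{\min}$ and $\omega_{\max}-\omega$ are at least $1/Q$.*

We take $B'$ large enough to contain all these surfaces in its interior.

### 4.1 Minimax estimation of the surface

Put
$$M=L^{(d+1)/(2s+m)},\qquad\alpha_*=\frac{m(s-1)}{2s+m},\qquad\text{so that}\quad M^{-s}=L^{-1-\alpha_*}.$$
Fix $0<R\le Q/2$ and $f^0\in\mathcal F(Q/2)$, with surface $\omega^0$. Let $\mathcal V_\delta$ consist of the $f\in\mathcal F(Q)$ such that
$$\|\omega-\omega^0\|_s\le R,\qquad\|\omega-\omega^0\|_\infty\le\delta,\qquad\|f_\pm-f^0_\pm\|_\infty\le\delta .$$
The local minimax risk is $\mathcal R_L(\delta)=\inf_{\widehat\omega}\sup_{f\in\mathcal V_\delta}E_f\|\widehat\omega-\omega\|_2^2$, the infimum being over all estimators. Finally, define
$$V(f)=\frac1{|S|}\int_S\frac{d\theta}{J(\theta)},\qquad\mathsf P(f)=\Big(\frac{(2s+m)R^2}m\Big)^{\frac m{2s+m}}\Big(\frac{s\,V(f)}{m!\,(s+m)}\Big)^{\frac{2s}{2s+m}} .$$

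**Theorem 4.1.** *(i) For every $\delta>0$, $\ \liminf_LM^{2s}\mathcal R_L(\delta)\ge\mathsf P(f^0)$.*

*(ii) If $\alpha>\alpha_*$, there is an estimator $\widehat\omega$, not depending on $f^0$, such that*
$$\lim_{\delta\to0}\ \limsup_{L\to\infty}\ M^{2s}\sup_{f\in\mathcal V_\delta}E_f\|\widehat\omega-\omega\|_2^2=\mathsf P(f^0).$$

*(iii) If $\alpha\le\alpha_*$, then $cL^{-2-2\alpha}\le\mathcal R_L(\delta)\le L^{-2-2\alpha+o(1)}$ for large $L$. In particular, the rate in (ii) is unattainable when $\alpha<\alpha_*$.*

The proof of (i) varies only the surface. Hence, above the threshold $\alpha_*$, ignorance of the rest of the spectrum costs nothing, even in the constant.

### 4.2 Functionals and isotropic change frequencies

**Theorem 4.2.** *Let $\alpha>m/2$. There is $s_0=s_0(d,\alpha,\gamma)$ such that, for $s\ge s_0$, an estimator $\check\omega$ satisfies*
$$L^{(d+1)/2}\int_S\psi\,(\check\omega-\omega)\xrightarrow{\ \mathcal D\ }\mathcal N\Big(0,\int_S\psi^2/J\Big)$$
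*for every even Hölder function $\psi$, uniformly on $\mathcal F(Q)$. There is also an estimator $\widehat r$ such that, uniformly over the members of $\mathcal F(Q)$ with constant $\omega$,*
$$L^{(d+1)/2}(\widehat r-\omega)\xrightarrow{\ \mathcal D\ }\mathcal N\Big(0,\ 1\Big/\int_SJ\Big). \tag{3}$$
*If $\alpha\le m/2$ and $Q$ is large, no estimator satisfies (3) uniformly.*

By Theorem 3.1 and the convolution theorem (van der Vaart, 1998, Chapters 8 and 25), both variances are the smallest possible for regular estimators. The estimator $\widetilde J$ below is consistent, so (3) gives confidence intervals for the change frequencies of a multiscale fractional Brownian field.

### 4.3 Estimation procedure

Assume $\alpha>\alpha_*$. Choose $\epsilon>0$ so small that $\rho=L^{-1+\epsilon}$ satisfies
$$\rho^{1+\gamma}\le L^{-1-\epsilon},\qquad\rho^{\alpha\wedge1}\le L^{-\epsilon},\qquad\rho^\alpha\le L^{-\alpha_*-\epsilon},\qquad M\le L^{1-2\epsilon}. \tag{4}$$
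Put $h=M^{-1}L^{-\epsilon/(3m)}$ and $\eta=(\alpha\wedge\gamma)\epsilon/(13m)$. Then
$$h\ge\rho,\qquad(Lh)^{-m/2}=L^{1+\epsilon/6}M^{-s}. \tag{5}$$
Let $\mathsf A_h$ denote averaging over spherical caps of radius $h$. Choose a constant $K_0$ such that, throughout $\mathcal F(Q)$, the ball of center $t\theta$ and radius $3\rho$ avoids $\Sigma$ whenever $|t-\omega(\theta)|\ge K_0\rho$.

1. **Tapers.** Fix a small accuracy $\nu>0$. The possible triples $(n,a,b)$ lie in a compact set. Choose a finite Lipschitz partition of unity $(\chi_j)_{j\ge1}$ on this set. Choose $\varphi_j\in C_c^\infty(\Lambda)$ with $|\varphi_j|\le Q$ and $\|\varphi_j-w_{n,a,b}\|_2\le\nu$ on the support of $\chi_j$. Take also a taper $\varphi_0\ge0$ with $\|\varphi_0\|_2=1$. Write
$$I_j=I_{\varphi_j},\qquad F_j(z)=L^d|\widehat\varphi_j(Lz)|^2,\qquad\mathsf E_jg(\xi)=\int F_j(\xi'-\xi)\,g(\xi')\,d\xi' .$$
Spectral densities are restricted to $B$ before $\mathsf E_j$ is applied. For $j\ge1$, put
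$$\kappa_j(\theta)=(a-b)(n\cdot\theta)\mathcal X_n(\varphi_j),\qquad g_j(\theta)=\chi_j(n,a,b)/\kappa_j(\theta),$$
with $g_j=0$ where $\chi_j=0$. Thus $\sum_jg_j\kappa_j=1$.

2. **Pilot.** Consider the averages of $I_0-\mathsf E_0\widetilde f$ over all flat $m$-dimensional discs of radius $\rho$ in $B'$. Choose $\widetilde f\in\mathcal F(Q)$ minimizing, to within $1/L$, the supremum of their absolute values. Compute $\widetilde\omega$, $\widetilde g_j$ and $\widetilde J$ from $\widetilde f$.

3. **Extrapolation.** For $z\in B'$, let $\widehat P_z$ be the polynomial $P$ of degree less than $\alpha$ minimizing $\int_{|\xi-z|\le\rho}(I_0-\mathsf E_0P)^2$. Given a trial surface $r$ and a direction $\theta$, let $\widehat f_{r,\theta}$ equal $\widehat P_{(r(\theta)-K_0\rho)\theta}$ inside $r$ and $\widehat P_{(r(\theta)+K_0\rho)\theta}$ outside.

4. **Correction.** Define
$$U_j^r(\theta)=\big(I_j-\mathsf E_j\widehat f_{r,\theta}\big)(r(\theta)\theta),\qquad\mathsf Tr=r+\frac1L\sum_{j\ge1}\widetilde g_j\,\mathsf A_hU_j^r .$$

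5. **Iteration.** Let $\Pi_M$ project onto the $Y_k$ with $l_k\le M$. Let $\mathcal C$ be the closed convex set of even $r$ with $\|r\|_s\le Q$ and $\|r-\widetilde\omega\|_\infty\le L^{-1-\epsilon/3}$. Start from $r_0=\widetilde\omega$, and let $r_{i+1}$ be the $L^2$ projection of $\Pi_M\mathsf Tr_i$ onto $\mathcal C$. Set $\check\omega=\mathsf Tr_{\lceil d/\eta\rceil}$ and $\widehat r=\int\widetilde J\check\omega\big/\int\widetilde J$.

6. **Smoothing.** Define
$$M_*=M\Big(\frac{m!\,(s+m)(2s+m)R^2}{m\,s\,V}\Big)^{1/(2s+m)},\qquad\lambda_k=\big(1-(l_k/M_*)^s\big)_+ . \tag{6}$$
Use $V=V(\widetilde f)$, and replace $\lambda_k$ by $1$ when $l_k\le\log L$. Then $\widehat\omega$ is $\sum_k\lambda_k\langle\check\omega,Y_k\rangle Y_k$, truncated to $[\omega_{\min},\omega_{\max}]$.

The estimators of Theorems 4.1 and 4.2 are obtained by letting $\nu$ tend to zero slowly with $L$.

The next result reduces their study to a linear problem. Put $N_j=I_j-EI_j$, regarded on $S$ as the function $N_j(\xi_\theta)$. An event has *overwhelming probability* if its complement has probability $O(L^{-q})$ for every $q$.

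**Proposition 4.1.** *Let $\alpha>\alpha_*$, fix $\nu$, and put $Z=L^{-1}\sum_{j\ge1}g_j\mathsf A_hN_j$. With overwhelming probability, uniformly on $\mathcal F(Q)$,*
$$\|\check\omega-\omega-Z\|_2\le L^{-\eta}M^{-s}.$$

**Remark 4.1.** The procedure requires a band containing exactly one jump surface, and it uses the constants of the class. We do not treat adaptation to these constants, the exact risk when $\alpha\le\alpha_*$, or changes at which $f$ is continuous. The restriction $d\ge2$ is essential, because the Gaussian limit comes from averaging along $\Sigma$.

## A Proofs

### A.1 Preliminary results

We write $C,c$ for positive constants and $\ell=\log^2L$. A quantity is $O(L^{-\infty})$ if it is $O(L^{-q})$ for all $q$.

**Proof of Lemma 3.1.** The operators act separately on the lines parallel to $n$. Let $E\subset\mathbb R$ be the section of $\Lambda$ by such a line, and put
$$\Phi(z)=\exp\Big(\frac\beta{2\pi i}\int_E\frac{dt}{t-z}\Big).$$
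The exponent lies in the Hardy space $H^2$ of each half-plane and has bounded real part. Hence $\Phi-1$ also lies in both Hardy spaces. The boundary values are $\Phi_\pm=\exp\big(\frac\beta2(\pm\mathbf 1_E+iH\mathbf 1_E)\big)$, so that $\Phi_+-\Phi_-=(a-b)w$. The positive and negative frequency parts of $(a-b)w$ are therefore $\Phi_+-1$ and $1-\Phi_-$, and
$$(a-b)Gw=b\Phi_+-a\Phi_-+a-b .$$
On $E$ we have $b\Phi_+=a\Phi_-$, so $Gw=1$ there. Moreover, $\Phi-1$ is the Cauchy integral of $(a-b)w$. Letting $z\to i\infty$ gives $(a-b)\int w=\beta|E|$. Square this identity and integrate over the lines. ∎

**Lemma A.1.** *Let $r:S\to[\omega_{\min},\omega_{\max}]$ be measurable, and let $u$ be supported in $\{|x|\le C_0L\}$. With $C$ independent of $r$,*
$$\int_S|\widehat u(r(\theta)\theta)|^2d\theta\le CL\sum_x|u(x)|^2,\qquad\sum_{|x|\le C_0L}\Big|\int_Se^{2\pi ir(\theta)\theta\cdot x}g(\theta)\,d\theta\Big|^2\le CL\|g\|_2^2 .$$

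**Proof.** Let $\Psi_L$ have Fourier coefficients $\psi(x/L)$, where $\psi\in C_c^\infty$ is real, even and equal to $1$ on $\{|x|\le C_0\}$. On the torus, $|\partial^k\Psi_L(\xi)|\le CL^{d+|k|}(1+L|\xi|)^{-d-1}$. The directions for which $r(\theta)\theta$ falls in a given ball of radius $t$ have measure at most $Ct^m$. Thus
$$\sup_\xi\int_S|\partial^k\Psi_L(r(\theta)\theta-\xi)|\,d\theta\le CL^{1+|k|}. \tag{7}$$
Since $\widehat u=\widehat u*\Psi_L$, we have $|\widehat u|^2\le C|\widehat u|^2*|\Psi_L|$, and (7) gives the first inequality. The second is its dual. ∎

**Wave packets.** Let $\mathcal U_L$ be the space of zero-sum functions on $\Lambda_L$. Write $I_\varphi(\xi)=L^{-d}|X(u_{\varphi,\xi})|^2$, with $u_{\varphi,\xi}\in\mathcal U_L$. For $\xi\in B'$, Poisson's formula gives, with all derivatives,
$$\widehat u_{\varphi,\xi}(\xi')=L^d\widehat\varphi(L(\xi'-\xi))+O(L^{-\infty}). \tag{8}$$
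This transform vanishes at $0$, so outside $B$ it is bounded by $|\xi'|\,O(L^{-\infty})$. If $\xi$ and $\xi+\zeta/L$ belong to $B'$, it follows that
$$L^{-d}\langle u_{\varphi,\xi},u_{\psi,\xi+\zeta/L}\rangle_f=\int\widehat\varphi(z)\,\overline{\widehat\psi(z-\zeta)}\,(f\mathbf 1_B)(\xi+z/L)\,dz+O(L^{-\infty}). \tag{9}$$
This quantity is $O((1+|\zeta|)^{-q})$ for every $q$. When $\xi=\xi_\theta$, dominated convergence shows that it tends, locally uniformly in $\zeta$, to the Fourier transform of $\overline\psi\,G\varphi$.

Suppose that functions $\Phi_L$ have this uniform decay and converge locally uniformly to $\widehat\chi$, with $\chi\in L^2(\Lambda)$. Since $\omega^md\theta=(n\cdot\theta)\,d\Sigma$, rescaling $\Sigma$ to its tangent plane gives the weak convergence
$$L^m\big|\Phi_L(L(\xi_{\theta'}-\xi_\theta))\big|^2\,\omega(\theta')^m\,d\theta'\longrightarrow(n\cdot\theta)\,\mathcal X_n(\chi)\,\delta_\theta . \tag{10}$$
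These limits involve only the bounds and the moduli of continuity of $\nabla\omega$ and $f_\pm$. They are therefore uniform in $\theta$ and over $\mathcal F(Q)$.

**Noise bounds.** Let $N$ be any of the fields $L^{-|k|}\partial^k(I_\varphi-EI_\varphi)$, $|k|\le2$. Differentiation only multiplies tapers by coordinates. Isserlis' formula and (9) thus give
$$|\operatorname{cov}(N(\xi),N(\xi'))|\le C_q\sum_\pm(1+L|\xi\pm\xi'|)^{-q}. \tag{11}$$
The standard deviation of $N$ at a point is $O(1)$. For an average with bounded weights and radius $t\ge1/L$, it is $O((Lt)^{-m/2})$ over a disc, a sphere or a cap of $\Sigma$, and $O((Lt)^{-d/2})$ over a ball.

A centered Gaussian quadratic form exceeds $\ell$ standard deviations with probability at most $2e^{-c\ell}$. With overwhelming probability, the averages used below are Lipschitz in their position, with constants polynomial in $L$. A net of polynomial size therefore shows that, with overwhelming probability, they are bounded by $C\ell$ times the above orders, uniformly in their position.

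### A.2 Proofs of Section 3

**Proof of Theorem 3.1.**

*First step: the inverse covariance.* Let $k_\xi\in\mathcal U_L$ be defined by $\widehat u(\xi)=\langle u,k_\xi\rangle_f$ for all $u\in\mathcal U_L$. Take $\xi=\xi_\theta$. Let $\psi\in C_c^\infty(\mathbb R^d)$ equal $1$ on $\Lambda$, and set $g(x)=\psi(x/L)e^{2\pi ix\cdot\xi}$. Then $\widehat u(\xi)=\int\widehat u\,\overline{\widehat g}$ on $\mathcal U_L$. By Cauchy–Schwarz and the boundedness of $1/f$,
$$L^{-d}\|k_\xi\|_f^2\le L^{-d}\int|\widehat g|^2/f\longrightarrow\langle G^{-1}\psi,\psi\rangle .$$
Since $Gw=1$ on $\Lambda$ and $|\partial\Lambda|=0$, such functions $\psi$ approximate $Gw$ in $L^2$. Hence $\limsup L^{-d}\|k_\xi\|_f^2\le\langle Gw,w\rangle$.

For $\varphi\in C_c^\infty(\Lambda)$, (8) gives $L^{-d}\langle u_{\varphi,\xi},k_\xi\rangle_f\to\int\varphi=\langle\varphi,Gw\rangle$. Expanding the square and using (9), we get
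$$\limsup_LL^{-d}\|k_\xi-u_{\varphi,\xi}\|_f^2\le\langle G(w-\varphi),w-\varphi\rangle . \tag{12}$$
As $\theta$ varies, $w$ and $Gw$ range over compact subsets of $L^2$. Finitely many $\varphi$ and $\psi$ thus suffice for any given accuracy, and the approximation is uniform in $\theta$.

*Second step: the information kernel.* Let $D=f_--f_+$, which has constant sign on $\Sigma$. The derivative of the covariance form at the surface $r$, in the direction $v$, is
$$\mathsf D_{r,v}(u,u')=\int_S\big(\widehat u\,\overline{\widehat{u'}}\,D\big)(r(\theta)\theta)\,r(\theta)^m\,v(\theta)\,d\theta .$$
We take norms of forms relative to $\langle\cdot,\cdot\rangle_f$. The Fisher information at $\omega$ is
$$\tfrac12\|\mathsf D_{\omega,v}\|_{HS}^2=L^{d+1}\iint v(\theta)v(\theta')K_L(\theta,\theta')\,d\theta\,d\theta',$$
where
$$K_L(\theta,\theta')=\tfrac12L^{-d-1}D(\xi_\theta)D(\xi_{\theta'})\,\omega(\theta)^m\omega(\theta')^m\,|\widehat k_{\xi_\theta}(\xi_{\theta'})|^2$$
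is symmetric and nonnegative. Lemma A.1 and $\inf f>0$ give
$$L^{-d-1}\int_S|\widehat k_\xi-\widehat u_{\varphi,\xi}|^2(\xi_{\theta'})\,d\theta'\le CL^{-d}\|k_\xi-u_{\varphi,\xi}\|_f^2 .$$
Apply (8) and (10) to $\widehat u_{\varphi,\xi}$, and then let $\varphi\to w$ using (12). By Lemma 3.1, $K_L(\theta,\theta')\,d\theta'\to J(\theta)\delta_\theta$ uniformly in $\theta$.

The double integral therefore tends to $\int v^2J$ for continuous $v$. Since $2v(\theta)v(\theta')\le v(\theta)^2+v(\theta')^2$, it is also at most $(1+o(1))\int v^2J$, uniformly in $v$.

*Third step: moving the surface.* Lemma A.1 gives $\|\mathsf D_{r,v}\|_{op}\le CL\|v\|_\infty$. If $\|r-\omega\|_\infty\le\delta_L$, the covariance forms at $r$ and at $\omega$ thus agree up to factors $1+o(1)$.

By the second inequality of the lemma, the matrix
$$\Big(\int_Se^{2\pi ir(\theta)\theta\cdot(x-y)}g(\theta)\,d\theta\Big)_{x,y\in\Lambda_L}$$
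has Euclidean Hilbert–Schmidt norm at most $CL^{(d+1)/2}\|g\|_2$. Because $\inf f>0$, the same bound holds relative to $\langle\cdot,\cdot\rangle_f$. In passing from $\mathsf D_{\omega,v}$ to $\mathsf D_{r,v}$, the weight $Dr^m$ changes uniformly by $o(1)$. Differentiating the phase along $\omega+t(r-\omega)$ produces the factor $2\pi i(r-\omega)\,\theta\cdot(x-y)$, with $|x-y|\le CL$. Consequently
$$\|\mathsf D_{r,v}-\mathsf D_{\omega,v}\|_{HS}=o(L^{(d+1)/2})\,\|v\|_2 . \tag{13}$$
This proves (ii).

For (i), let $W$ be the whitened data, and let $\Gamma$ be the relative covariance perturbation under $P_{L,v}$. Then $\|\Gamma\|_{op}=O(L^{-m/2})\to0$. By (13), $\Gamma=\Gamma_0+o(1)$ in Hilbert–Schmidt norm, where $\Gamma_0$ is the matrix of $L^{-(d+1)/2}\mathsf D_{\omega,v}$. Expanding in the eigenvalues of $\Gamma$, the log-likelihood ratio is
$$\tfrac12(W'\Gamma_0W-\operatorname{tr}\Gamma_0)-\tfrac14\operatorname{tr}\Gamma_0^2+o_P(1).$$
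The first term is $\Delta_L(v)$. Its variance $\frac12\operatorname{tr}\Gamma_0^2$ tends to $\int v^2J$, and Lindeberg's theorem applies because $\|\Gamma_0\|_{op}\to0$. ∎

**Proof of Proposition 3.1.** The derivative of the contrast is
$$r^m\int_S\big[\log(f_-/f_+)+(1/f_--1/f_+)I_\varphi\big](r\theta)\,d\theta .$$
Its random part tends to zero uniformly, by the noise bounds. Since $|\widehat\varphi|^2$ is even, $EI_\varphi(r\theta)=\frac12(a+b)+O(c)+o(1)$ when $|r-\omega|\le c/L$. The integrand then has mean $\beta-\sinh\beta+O(c)+o(1)$. For small $c$, this has constant sign and stays away from zero. ∎

### A.3 Proofs of the lower bounds of Section 4

We use four standard facts on spherical harmonics (Dai and Xu, 2013):

- The number of $k$ with $l_k\le t$ is asymptotic to $t^m/m!$.
- The average of $Y_k(\theta)^2$ over a given degree is $1/|S|$.
- Multiplication by a fixed polynomial changes degrees by a bounded amount.
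- A spherical polynomial $v$ of degree $O(M)$ satisfies $\|v\|_{C^{1+\gamma}}\le CM^{1+\gamma}\|v\|_\infty$.

By the first fact, the weights (6) satisfy
$$VL^{-d-1}\sum_k\lambda_k(1-\lambda_k)\sim R^2M_*^{-2s},\qquad VL^{-d-1}\sum_k\lambda_k\sim\mathsf P\,M^{-2s}. \tag{14}$$

**Proof of Theorem 4.1 (i).** All quantities refer to $f^0$. Fix a small $\tau>0$ and an even polynomial $p$ with $1-\tau\le p^2J\le1$ on $S$. Put $M'=(1-\tau)M_*$. For $\tau M'\le l_k<M'$, let $\mu_k=1-(l_k/M')^s$. Consider the random surface $\omega^0+v$, where
$$v=p\sum_kt_kY_k,\qquad t_k=L^{-(d+1)/2}\sqrt{\mu_k/(1-\mu_k)}\ \zeta_k .$$
The $\zeta_k$ are independent, with a common smooth compactly supported density of mean $0$, variance $1$ and Fisher information at most $1+\tau$.

We have $\|pY_k\|_s^2=(1+o(1))\,l_k^{2s}\|pY_k\|_2^2$. The computation giving (14) then yields $E\|v\|_s\le(1-\tau)R$ for large $L$. As a function of $\zeta$, $\|v\|_s$ is convex and $O(M^{-m/2})$-Lipschitz. Convex Lipschitz functions of independent bounded variables have sub-Gaussian deviations (Talagrand, 1996). Also, each $v(\theta)$ is sub-Gaussian with variance parameter $O(M^{-2s})$. Using a net of $S$, we conclude that
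$$\mathsf n(v):=\max\big\{\|v\|_s/R,\ M^s\|v\|_\infty/\log L\big\}\le1-\tau/2$$
with overwhelming probability.

Multiply the prior density by $\chi(\mathsf n(v))^2$ and renormalize. Here $0\le\chi\le1$ is Lipschitz, equals $1$ on $[0,1-\tau/2]$ and vanishes beyond $1$. The gradient of $\chi(\mathsf n(v))$ is polynomially bounded, and it vanishes with overwhelming probability. The information matrix of the new prior for $\zeta$ is therefore at most $(1+2\tau)\mathrm{Id}$ for large $L$.

On the support of this prior, $\|v\|_s\le R$, $\|v\|_\infty=o(1/L)$ and $\|v\|_{C^{1+\gamma}}\to0$. The corresponding densities lie in $\mathcal V_\delta$. By Theorem 3.1 (ii), their Fisher matrix for $t$ is at most $(1+o(1))L^{d+1}\mathrm{Id}$.

The van Trees inequality (see Gill and Levit, 1995) bounds the Bayes error matrix below by the inverse of the mean Fisher matrix plus the prior information. Here it gives
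$$E(\widehat t-t)(\widehat t-t)'\succeq(1+2\tau)^{-1}L^{-d-1}\operatorname{diag}(\mu_k).$$
Projecting an estimator of $v$ onto the span of the $pY_k$ reduces its loss. The Bayes risk is hence at least
$$\frac{L^{-d-1}}{1+2\tau}\sum_k\mu_k\|pY_k\|_2^2\ \ge\ \frac{1-\tau}{1+2\tau}\,VL^{-d-1}\sum_k\mu_k .$$
Let $L\to\infty$ and then $\tau\to0$, and use (14). ∎

**Lemma A.2.** *There is $c>0$ such that, for large $L$, $\mathcal V_\delta$ contains a density with surface $\omega^0+cL^{-1-\alpha}$ under which the data have exactly the same law as under $f^0$.*

**Proof.** Obtain $f^1$ from $f^0$ by moving the surface by $cL^{-1-\alpha}$. Take $\Psi_L$ as in Lemma A.1, with coefficients equal to $1$ on $\Lambda_L-\Lambda_L$, and put $g=\Psi_L*(f^1-f^0)$. By (7), $\|\partial^kg\|_\infty\le CcL^{|k|-\alpha}$, so $\|g\|_{C^\alpha}\le Cc$.

For small $c$, the density $f^1-g$ lies in $\mathcal V_\delta$ and has the displaced surface. The bounded function $f^1-g-f^0$ has zero Fourier coefficients on $\Lambda_L-\Lambda_L$. The two covariance forms on $\mathcal U_L$ thus coincide. ∎

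This proves the lower bound in Theorem 4.1 (iii). If $\alpha\le m/2$, the displacement is at least $cL^{-(d+1)/2}$. Then (3) cannot hold under both densities, which proves the last assertion of Theorem 4.2.

### A.4 Proof of Proposition 4.1

We work on the event where the noise bounds hold.

*First step: the pilot.* The true density competes in the definition of $\widetilde f$. All disc averages of $\mathsf E_0(\widetilde f-f)$ are therefore $O(\ell L^{-\epsilon/2})$. Note that $F_0$ has mass $O(L^{-\infty})$ outside the ball of radius $\rho$.

Suppose that $|\widetilde\omega(\theta)-\omega(\theta)|>2K_0\rho$. Two discs centered at $(\omega(\theta)\pm K_0\rho)\theta$ then lie on opposite sides of $\Sigma$, but on the same side of the pilot surface. This contradicts $|a-b|\ge1/Q$. Hence $\|\widetilde\omega-\omega\|_\infty\le2K_0\rho$. Discs centered at $(\omega(\theta)\pm3K_0\rho)\theta$ now show that $\widetilde f_\pm-f_\pm=O(\ell L^{-\epsilon/2})$ within $O(\rho)$ of $\Sigma$.

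Let $u=\|\widetilde\omega-\omega\|_\infty$ be attained at $\theta_0$. The gradient of $\widetilde\omega-\omega$ vanishes there. Unless $u=O(\rho^{1+\gamma})$, this difference has constant sign and modulus at least $u/2$ within $O(\rho)$ of $\theta_0$.

The disc tangent to $\Sigma$ at $\xi_{\theta_0}$ stays within $O(\rho^{1+\gamma})=o(1/L)$ of $\Sigma$. Moreover, $F_0\ge cL^d$ on a ball of radius $c/L$ about the origin. The layer between the two surfaces thus contributes at least $c\min(1,Lu)$, in modulus, to the average over this disc. In either case, $u=O(\ell L^{-1-\epsilon/2})$.

By interpolation, $\|\nabla(\widetilde\omega-\omega)\|_\infty\le Cu^{\gamma/(1+\gamma)}$. We obtain, for large $L$,
$$\omega\in\mathcal C,\qquad\|\widetilde g_j-g_j\|_\infty+\|\widetilde J-J\|_\infty\le CL^{-\epsilon/3}. \tag{15}$$

*Second step: linearization.* Let $r\in\mathcal C$, $v=r-\omega$ and $e=\|v\|_2+M^{-s}$. We show that, simultaneously for all such $r$,
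$$\|\mathsf Tr-\omega-Z\|_2\le L^{-2\eta}e . \tag{16}$$
We have $L\|v\|_\infty\le2L^{-\epsilon/3}$. Splitting the harmonics at degree $M$ gives $\|\nabla v\|_2\le CMe$. We shall use the Poincaré inequality
$$\iint t^{-m}(1+|\theta-\theta'|/t)^{-m-3}\,|v(\theta)-v(\theta')|^2\,d\theta\,d\theta'\le Ct^2\|\nabla v\|_2^2 . \tag{17}$$

After rescaling by $\rho$, the action of $\mathsf E_0$ on polynomials of degree less than $\alpha$ tends to the identity. Consider the centers $z$ used in step 3 of the procedure, and the basis $((\xi-z)/\rho)^i$. The coefficients of $\widehat P_z$ equal those of the Taylor polynomial of $f_\pm$, plus a bias $O(\rho^\alpha)$, plus noise terms $N^{(i)}(z)$. Each $N^{(i)}(z)$ is an average of $N_0$ over a ball of radius $\rho$, with bounded weights. Hence $N^{(i)}$ and $L^{-1}\nabla N^{(i)}$ are $O(\ell L^{-\epsilon})$.

It follows that
$$U_j^r(\theta)=\mathsf E_j(f-f^r)(r\theta)+N_j(r\theta)-W_j^r(\theta)+O(\rho^\alpha), \tag{18}$$
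where
$$W_j^r(\theta)=\sum_{\pm,i}c^r_{\pm,i}(\theta)\,N^{(i)}\big((r(\theta)\pm K_0\rho)\theta\big).$$
The coefficient $c^r_{\pm,i}(\theta)$ is the integral of $F_j(\cdot-r\theta)$ times the corresponding monomial, over one side of $r$. It is bounded. By (4), the last term of (18) is $O(L^{1-\epsilon}M^{-s})$. We treat the other three in turn.

(a) Integration across the layer between $\omega$ and $r$ gives
$$\mathsf E_j(f-f^r)(r\theta)=-L\int_Sk_j(\theta,\theta')\,v(\theta')\,d\theta'.$$
Here $Lk_j(\theta,\theta')$ is the average of $D(t\theta')\,t^mF_j(t\theta'-r(\theta)\theta)$ over $t$ between $\omega(\theta')$ and $r(\theta')$. Thus $|k_j|\le C_qL^m(1+L|\theta-\theta'|)^{-q}$. Replacing both surfaces by the tangent plane at $\xi_\theta$ yields
$$\int_Sk_j(\theta,\theta')\,d\theta'=\kappa_j(\theta)+O\big(L\|v\|_\infty+L^{-(\alpha\wedge\gamma)}\big).$$
The function $\kappa_j$ is Hölder with exponent $\alpha\wedge\gamma$. Applying (17) with $t=1/L$ and with $t=h$, we get
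$$\Big\|\mathsf A_h\!\int k_jv-\kappa_jv\Big\|_2\le C\big(L^{-\epsilon/3}+h^{\alpha\wedge\gamma}+hM\big)e .$$

(b) Let $N_j'$ be $L^{-1}$ times the radial derivative of $N_j$ on $\Sigma$. Taylor's formula gives
$$N_j(r\theta)=N_j(\xi_\theta)+LvN_j'+O(\ell L^2v^2).$$
Write $\mathsf A_h(vN_j')$ as $v\,\mathsf A_hN_j'$ plus a commutator. The noise bounds and (17) give
$$\|\mathsf A_h(vN_j')\|_2\le C\ell\big((Lh)^{-m/2}\|v\|_2+h\|\nabla v\|_2\big).$$
The cap average of $N_j(r\theta)$ therefore differs from $\mathsf A_hN_j$ by at most $C\ell L^{1-\epsilon/(3m)}e$ in $L^2$.

(c) Moving the center $r(\theta)\theta$ changes $c^r_{\pm,i}(\theta)$ by $O(L|v(\theta)|)$. Moving the surface changes it by a layer integral like the one in (a). Hence $\|c^r_{\pm,i}-c^\omega_{\pm,i}\|_2\le CL\|v\|_2$, and
$$\|W_j^r-W_j^\omega\|_2\le C\ell L^{1-\epsilon}\|v\|_2 .$$
The coefficients of $W_j^\omega$ are deterministic. By (11), its covariance is $O((L\rho)^{-d})$, and it is $O(L^{-\infty})$ unless $\theta'$ is within $C\rho$ of $\pm\theta$. The variance of $\mathsf A_hW_j^\omega$ is thus at most $C(L\rho)^{-d}(\rho/h)^m=C(Lh)^{-m}L^{-\epsilon}$. By (5), with overwhelming probability,
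$$\|\mathsf A_hW_j^\omega\|_\infty\le C\ell L^{1-\epsilon/3}M^{-s}.$$

Finally, (5) gives
$$L^{-1}\|\mathsf A_hN_j\|_\infty\le C\ell L^{\epsilon/6}M^{-s}. \tag{19}$$
By (15), replacing $\widetilde g_j$ by $g_j$ in $\mathsf Tr$ costs at most $C\ell L^{-\epsilon/6}e$. Since $\sum_jg_j\kappa_j=1$, the main terms add up to $r-v+Z=\omega+Z$. The total error is at most $C\ell L^{-(\alpha\wedge\gamma)\epsilon/(6m)}e$, which proves (16).

*Third step: iteration.* By (11) and Schur's test, the covariance operator of $N_j$ on $L^2(S)$ has norm $O(L^{-m})$. Each $\langle Z,Y_k\rangle$ thus has variance $O(L^{-d-1})$. For any fixed $C_1$, with overwhelming probability,
$$\|\Pi_{C_1M}Z\|_2\le C\ell M^{m/2}L^{-(d+1)/2}=C\ell M^{-s}. \tag{20}$$
Projection onto $\mathcal C$ does not increase the distance to $\omega$, and $\|\omega-\Pi_M\omega\|_2\le QM^{-s}$. Therefore (16) gives
$$\|r_{i+1}-\omega\|_2\le C\ell M^{-s}+L^{-2\eta}\|r_i-\omega\|_2 .$$
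After $\lceil d/\eta\rceil$ steps the error is $O(\ell M^{-s})$. A last application of (16) proves the proposition. ∎

### A.5 Proofs of the upper bounds of Section 4

*The variance.* Fix $\nu$, and put $N^\sharp=\sum_jg_jN_j$. Let $\psi$ be either a harmonic $Y_k$ of degree $O(M)$ or an even function in a fixed Hölder ball. Since $hM\to0$, we have $\|\mathsf A_h(\psi g_j)-\psi g_j\|_2\to0$ uniformly. The bound on the covariance operator then gives, in mean square,
$$\int_S\psi Z=L^{-1}\int_S\psi N^\sharp+o(L^{-(d+1)/2}).$$

For centered complex Gaussian variables, $\operatorname{cov}(|U|^2,|U'|^2)=|EU\overline{U'}|^2+|EUU'|^2$. All the $g_j$ have the same sign, so the covariance of $N^\sharp$ is nonnegative. By (9) and (10), the measure $L^m\operatorname{cov}(N^\sharp(\theta),N^\sharp(\theta'))\,d\theta'$ converges uniformly to two atoms, at $\theta$ and at $-\theta$. Their masses are
$$\frac{n\cdot\theta}{\omega^m}\sum_{j,j'}g_j(\theta)g_{j'}(\theta)\,\mathcal X_n(\overline{\varphi_{j'}}\,G\varphi_j)\qquad\text{and}\qquad\frac{n\cdot\theta}{\omega^m}\sum_{j,j'}g_j(\theta)g_{j'}(-\theta)\,\mathcal X_n(\varphi_{j'}G\varphi_j).$$
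In each nonzero term, the argument of $\mathcal X_n$ is within $O(\nu)$ of $\overline w$ in $L^2$. Indeed, the tapers are bounded by $Q$ and $Gw=1$ on $\Lambda$. By Lemma 3.1, each mass equals $(1+O(\nu))/(2J(\theta))$. Consequently
$$L^{d+1}\operatorname{var}\int_S\psi Z\le(1+C\nu)\int_S\psi^2/J+o(1), \tag{21}$$
with $C$ independent of $\nu$. For Hölder $\psi$, the reverse inequality also holds, with $1-C\nu$ in place of $1+C\nu$.

*The limit law.* Schur's test applied to (9) shows that, for bounded $\psi$, the eigenvalues of the quadratic form $\int\psi N^\sharp$ are $O(L^{-m})$. For a nonzero even Hölder $\psi$, its standard deviation is of order $L^{-m/2}$. It is therefore asymptotically normal, by Lindeberg's theorem.

For each $\nu$, these statements and Proposition 4.1 are uniform on $\mathcal F(Q)$ and on Hölder balls. A diagonal argument provides $\nu=\nu_L\to0$ along which the normalized remainders still vanish and the exceptional events have probability $o(L^{-d-1})$. We use this sequence from now on.

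**Proof of Theorem 4.1 (ii) and (iii).** Truncation bounds the loss, so the exceptional events are negligible. By (15) and (20), replacing $V(\widetilde f)$ by $V(f)$ in the weights changes $\widehat\omega$ by $o(M^{-s})$. By Proposition 4.1, so does replacing $\check\omega$ by $\omega+Z$.

The weights equal $1$ up to degree $\log L$, and $1-\lambda_k\le(l_k/M_*)^s$. The bias due to $\omega^0$ is thus $o(M^{-s})$, and the bias due to $\omega-\omega^0$ is at most $RM_*^{-s}$. Since $Z$ is centered, (21) bounds the risk by
$$R^2M_*^{-2s}+V(f)L^{-d-1}\sum_k\lambda_k^2+o(M^{-2s})=\big(\mathsf P(f)+o(1)\big)M^{-2s},$$
where we used (14).

Within $\mathcal F(Q)$, uniform convergence of $\omega$ implies convergence in $C^1$. Hence $\sup_{\mathcal V_\delta}\mathsf P(f)\to\mathsf P(f^0)$ as $\delta\to0$. Together with (i), this proves (ii).

The upper bound did not use $\gamma<s-1$. If $\alpha\le\alpha_*$, apply it with $s'\in(1,s)$ such that $m(s'-1)/(2s'+m)$ is below $\alpha$ and arbitrarily close to it. With Lemma A.2, this proves (iii). ∎

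**Proof of Theorem 4.2.** We always have $\alpha_*<m/2$. When $\alpha>m/2$, a single $\epsilon$ therefore satisfies (4) for all $s\ge2$, and $\eta$ does not depend on $s$. For $s$ large enough,
$$L^{-\eta}M^{-s}=L^{-(d+1)/2}\,L^{-\eta}M^{m/2}=o(L^{-(d+1)/2}).$$
The first assertion follows from Proposition 4.1 and the limit law of $\int\psi Z$.

For constant $\omega$, we have $\widehat r-\omega=\int\widetilde J(\check\omega-\omega)\big/\int\widetilde J$. By (15) and (19), replacing $\widetilde J$ by $J$ costs $O(L^{-\eta}M^{-s})$. The functions $\psi=J/\int J$ lie in a fixed Hölder ball, and $\int\psi^2/J=1/\int J$. This proves (3). The converse was obtained after Lemma A.2. ∎
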